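\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[ALE Calabi-Yau metrics on arbitrary resolutions]{ALE Calabi-Yau metrics on arbitrary resolutions and cone angles larger than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every K\"ahler class on every resolution of an isolated quotient singularity $\C^n/\Gamma$ contains a unique singular ALE Calabi-Yau metric. Nothing is assumed about the discrepancies or the crossings of the exceptional set. Along a divisor of positive discrepancy $\beta-1$, the metric has an edge of angle $2\pi\beta$ on an open subset of full volume. An example shows that it need not be comparable to the model cone in any holomorphic coordinates. The regularity theorem is local and also applies to compact manifolds.
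\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a finite, possibly trivial, group $\Gamma\subset U(n)$ whose action on $\C^n\setminus\{0\}$ is free. Write $g_C$ for the flat metric on $\C^n/\Gamma$ and $r$ for the distance to the vertex. Let $\pi:X\to\C^n/\Gamma$ be any resolution which is an isomorphism away from the vertex. Its exceptional divisor $E=\bigcup_jE_j$ determines numbers $\beta_j>0$ through
\[
K_X=\sum_j(\beta_j-1)E_j .
\]
The volume form of $g_C$ behaves like $|z|^{2\beta_j-2}$ near $E_j=\{z=0\}$. One therefore expects Ricci-flat metrics on $X$ to have cone angle $2\pi\beta_j$ along $E_j$.

De Borbon and Spotti \cite{dBS} proved this when $E$ has simple normal crossings and all $\beta_j<1$, extending work of Joyce \cite{Joyce}. The restriction on $\beta_j$ excludes, for instance, every resolution of a terminal singularity. To remove it we have to distinguish two meanings of cone angle. Let
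\[
g_{(\beta)}=\sum_{j\le d}\beta_j^2|z_j|^{2\beta_j-2}|dz_j|^2+\sum_{j>d}|dz_j|^2 .
\]
When $d=1$ we call this metric $g_\beta$ and use coordinates $(z,w)\in\C\times\C^{n-1}$.

\begin{definition}
Let $g$ be a K\"ahler metric on $X\setminus E$ and let $x\in E$.
\begin{itemize}
\item $g$ is \emph{conical} at $x$ if there are holomorphic coordinates centred at $x$, with the components of $E$ through $x$ as coordinate hyperplanes, in which $C^{-1}g_{(\beta)}\le g\le Cg_{(\beta)}$ for the corresponding $\beta_j$.
\item $g$ has an \emph{edge of angle $2\pi\beta$} at $x$ if there is a homeomorphism $\Theta$ from a neighbourhood of $0\in\C^n$ onto a neighbourhood of $x$ with the following properties: $\Theta(0)=x$, $\Theta^{-1}(E)=\{z=0\}$, $\Theta$ is a diffeomorphism off $\{z=0\}$, and for some $\alpha>0$
\[
|\Theta^*g-g_\beta|_{g_\beta}\le C(|z|^\beta+|w|)^\alpha .
\]
\end{itemize}
\end{definition}

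The first condition is the comparison required in \cite{dBS}. The second is Riemannian, in the spirit of \cite{AL}, and implies that the tangent cone at $x$ is $(\C^n,g_\beta)$.

\begin{theorem}\label{main}
Let $\pi:X\to\C^n/\Gamma$ be any resolution as above. Every K\"ahler class on $X$ contains a unique closed positive current $\omega$ with locally bounded potentials which defines a Ricci-flat K\"ahler metric $g$ on $X\setminus E$ with
\begin{equation}\label{decay}
|\nabla^k_{g_C}(g-g_C)|_{g_C}=O(r^{-2n-k})\quad\text{as }r\to\infty,\text{ for all }k\ge0 .
\end{equation}
This metric has the following properties.
\begin{enumerate}
\item[(a)] It is conical at every simple normal crossing point of $E$ that lies only on components with $\beta_j\le1$.
\item[(b)] If $\beta_j>1$, it has an edge of angle $2\pi\beta_j$ at every point of an open subset $E_j^\circ\subset E_j$ of full volume:
\[
\int_{E_j^\circ}\omega^{n-1}=[\omega]^{n-1}\cdot E_j .
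\]
If $\beta_j<2$, then $E_j^\circ$ is also dense in $E_j$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{dBS}, uniqueness identifies $g$ with the metric constructed there. One might hope that (a) holds for all angles, so that the theorem of \cite{dBS} would extend word for word. This is false, already for surfaces.

\begin{theorem}\label{counter}
Let $X$ be the minimal resolution of $\C^2/\{\pm1\}$ blown up at the two points of the exceptional curve that correspond to lines $\ell_1,\ell_2\subset\C^2$. The new curves $E_1,E_2$ have $\beta_1=\beta_2=2$. Fix a K\"ahler class. If the angle between $\ell_1$ and $\ell_2$ is sufficiently close to $\pi/2$, but different from it, then there is a point of $E_1$ at which $g$ has an edge of angle $4\pi$ and is not conical.
\end{theorem}

The existence statement and part (a) adapt known methods. Yau \cite{Yau} already allowed volume forms with zeros, the Laplacian estimate is P\u aun's \cite{Paun}, and (a) is a non-compact version of results of Guenancia and P\u aun \cite{GP}. Singular asymptotically conical metrics of another kind appear in \cite{CGT}. The new results are part (b) and Theorem \ref{counter}. The regularity theory of \cite{Don,JMR,GP} and the recent paper \cite{dBS2} are confined to angles at most $2\pi$, and I know of no earlier general result on the geometry along a divisor of larger angle. De Borbon \cite{dB} has pointed out that for $\beta>1$ the comparison with $g_\beta$ depends on the coordinates.

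The difficulty is that for $\beta>1$ the Ricci current is negative along the divisor, so the Chern-Lu inequality no longer bounds the metric from below by the model. Moreover, the direction in which the metric degenerates is one of the unknowns. We find it as the tangent to a holomorphic disc, built scale by scale through almost every point where the metric on the divisor is non-degenerate.

Section \ref{prelim} studies solutions close to the model cone. Section \ref{partial} shows that this closeness is reached almost everywhere, and is the heart of the paper. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{counter} in Section \ref{examples}. Section \ref{general} treats compact manifolds and lists what remains open.

\section{Analytic preliminaries}\label{prelim}

\subsection{The local equation}
We write $dd^c=\frac i2\partial\bar\partial$ and $m=n-1$. The indices $a,b,c$ refer to the variables $w\in\C^m$, and $\Delta'=\sum_a\partial_a\partial_{\bar a}$. In this section and the next, $\beta>1$ is fixed, $D=\{z=0\}\cong\C^m$, and
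\[
u_\beta=|z|^{2\beta}+|w|^2,\qquad P_r=\{|z|^\beta<r,\ |w|<r\},\qquad\delta_r(z,w)=(r^{1/\beta}z,rw).
\]
A \emph{solution} is a continuous plurisubharmonic function $u$ which is smooth off $D$ and there satisfies
\begin{equation}\label{MA}
\det(u_{i\bar j})=\beta^2|z|^{2\beta-2}.
\end{equation}
We denote its metric by $g$. The measure $(dd^cu)^n$ has no mass on $D$. We use three standard facts.
\begin{itemize}
\item The operator $(dd^c\,\cdot\,)^n$ is continuous under locally uniform convergence \cite{BT}.
\item If $u,v$ are plurisubharmonic on a bounded domain, continuous on its closure, and $(dd^cv)^n\ge(dd^cu)^n$, then $u-v$ attains its minimum on the boundary \cite{BT}.
\item (Savin \cite{Savin}.) A continuous plurisubharmonic weak solution of $\det(u_{i\bar j})=1$ on the unit ball with $|u-|x|^2|\le\epsilon\le\epsilon(n)$ is smooth on the half ball, and there $\|u-|x|^2\|_{C^k}\le C_k\epsilon$. Off $D$ this applies to \eqref{MA} in the coordinates $(z^\beta,w)$.
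\end{itemize}

For a function $f$ on an open set $U$, put
\[
[f]_U=\inf\{\sup\nolimits_U|f-P|:\ P\text{ pluriharmonic on }U\}.
\]
Let $\G$ be the group of maps
\[
\Phi(z,w)=(az,\,Lw+q(az)),\qquad |a|^\beta|\det L|=1,
\]
where $L$ is linear and $q$ is a polynomial of degree at most $\beta$ with $q(0)=0$. It preserves \eqref{MA}. We measure $|\Phi-\id|$ by the supremum over $P_1$. For $r\le1$ we have $|\delta_r\Phi\delta_r^{-1}-\id|\le C|\Phi-\id|$.

\begin{definition}
A point $p\in D$ is \emph{regular} for a solution $u$ if $[u\circ(p+\Phi)-u_\beta]_{P_r}=o(r^2)$ as $r\to0$, for some $\Phi\in\G$.
\end{definition}

Regularity is unaffected by a change of coordinates $(az,Lw+h(z))$ with $h$ holomorphic, combined with the scaling of $u$ that restores \eqref{MA}. Indeed, the terms of $h$ of degree greater than $\beta$ move points of $P_r$ by $o(r)$.

\subsection{Harmonic functions on the cone}

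\begin{lemma}\label{harm}
There is $\alpha_0\in(0,1)$ with the following property. A $g_\beta$-harmonic function $v$ on $P_1\setminus D$ with $|v|\le2$ extends continuously to $P_1$, and $[v-v_0]_{P_r}\le Cr^{2+\alpha_0}$ for $r\le1/2$, where
\[
v_0=\langle Aw,w\rangle-(\tr A)|z|^{2\beta}+2\re\sum_{1\le k\le\beta}\langle c_kz^k,w\rangle ,
\]
$A$ is Hermitian, and $|A|+\sum|c_k|\le C$.
\end{lemma}

\begin{proof}
In polar coordinates $g_\beta$ is uniformly equivalent to the Euclidean metric and $D$ has zero capacity, so $v$ is a weak solution across $D$. Apply the Caccioppoli and De Giorgi estimates to difference quotients in $w$. They show that $v$ and all its $w$-derivatives are bounded and H\"older continuous in the interior.

The equation reads $v_{z\bar z}=-\beta^2|z|^{2\beta-2}\Delta'v$. For fixed $w$, the $z$-Laplacian of $v+|z|^{2\beta}\Delta'v(0,w)$ is therefore $O(|z|^{2\beta+\gamma-2})$. We take $\gamma>0$ so small that $(2\beta,2\beta+\gamma]$ contains no integer. Potential theory in one variable gives
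\[
v=\re\sum_{0\le k\le2\beta}a_k(w)z^k-|z|^{2\beta}\Delta'a_0(w)+O(|z|^{2\beta+\gamma}),\qquad a_0=v(0,\cdot).
\]
The maps $v\mapsto a_k$ are linear and bounded, and they commute with translations in $w$. So the $a_k$ have bounded derivatives of all orders. Expand them at $0$, giving $z$ weight $1/\beta$ and $w$ weight $1$. The terms of weight at most $2$ add up to $v_0$ plus a pluriharmonic polynomial.
\end{proof}

\subsection{Solutions close to the model}
The next proof follows the improvement of flatness scheme of Sz\'ekelyhidi \cite{Sz} and Chiu-Sz\'ekelyhidi \cite{CS}. The feature of large angles is the presence of the harmonic functions $\re\langle c_kz^k,w\rangle$ with $k<\beta$. Their complex Hessians are unbounded with respect to $g_\beta$, but $\G$ absorbs them.

\begin{proposition}\label{eps}
There are positive constants $\epsilon_0,r_0,\alpha,C$, depending on $n$ and $\beta$, such that the following holds. Let $u$ be a solution on $P_1$ with $[u-u_\beta]_{P_1}\le\epsilon\le\epsilon_0$. Then every $p\in D\cap P_{1/2}$ is regular, and there is $\Phi_p\in\G$ with $|\Phi_p-\id|\le C\epsilon$ and
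\begin{equation}\label{rate}
[u\circ(p+\Phi_p)-u_\beta]_{P_r}\le C\epsilon r^{2+\alpha}\qquad(r\le r_0).
\end{equation}
Moreover, $g$ has an edge of angle $2\pi\beta$ at each point of $D\cap P_{r_0}$. There is a homeomorphism $\Theta(z,w)=(z,w+\xi(z,w))$ of $P_{r_0}$ onto an open set, with $|\xi|\le C\epsilon|z|$ and $\frac12g_\beta\le\Theta^*g\le2g_\beta$.
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\emph{One scale.} Let $\alpha=\alpha_0/2$. We claim that, for a fixed small $\kappa$ and for $\epsilon_0$ small, there is $\Phi\in\G$ with
\[
|\Phi-\id|\le C\epsilon,\qquad[u\circ\Phi-u_\beta]_{P_\kappa}\le\epsilon\kappa^{2+\alpha}.
\]
It suffices to check this along a subsequence of any sequence $u_j$ with $\epsilon_j\to0$. Subtract pluriharmonic functions so that $v_j=(u_j-u_\beta)/\epsilon_j$ satisfies $|v_j|\le2$. By Savin's theorem, a subsequence converges smoothly off $D$ to a harmonic function $v$.

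The convergence is also uniform near $D$. Given $p\in D$ and $\sigma\in(0,1)$, choose $t$ with $|v-v(p)|\le\sigma$ on the closure of $p+P_t$. Put
\[
b=5t^{-2}(|w-p|^2-n|z|^{2\beta}),\qquad Z=\{5n|z|^{2\beta}<\sigma t^2,\ |w-p|<t\}.
\]
For large $j$ we have $|v_j-v(p)|\le b+3\sigma$ on $\partial Z$. With $x=5\epsilon_j/t^2$, the Monge-Amp\`ere measure of $u_\beta\pm\epsilon_jb$ is $(1\pm x)^{n-1}(1\mp nx)$ times that of $u_\beta$. This factor is less than $1$ for the upper sign and greater than $1$ for the lower sign. By comparison, $|v_j-v(p)|\le b+3\sigma$ on all of $Z$. Hence $v_j\to v$ locally uniformly on $P_1$.

Take $A$ and $c_k$ from Lemma \ref{harm}. Define $\Phi_j\in\G$ by $a>0$, $L=e^{-\epsilon_jA/2}$ and $q=-\epsilon_j\sum c_kz^k$. Then $u_\beta\circ\Phi_j=u_\beta-\epsilon_jv_0+O(\epsilon_j^2)$, so $(u_j\circ\Phi_j-u_\beta)/\epsilon_j\to v-v_0$. The claim follows once $C\kappa^{2+\alpha_0}<\kappa^{2+\alpha}$.

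\emph{Iteration.} Replace $u$ by $\kappa^{-2}u\circ\Phi\circ\delta_\kappa$ and repeat. We obtain $\Phi^{(i)}\in\G$ with $|\Phi^{(i)}-\id|\le C\epsilon\kappa^{i\alpha}$. The infinite composition of the maps $\delta_{\kappa^i}\Phi^{(i)}\delta_{\kappa^i}^{-1}$ converges in $\G$. Its tail from the $k$-th factor on, rescaled from $P_{\kappa^k}$ to $P_1$, is within $C\epsilon\kappa^{k\alpha}$ of the identity. This gives \eqref{rate} at $p=0$. It follows at the other points because translations in $w$ change $u_\beta$ by pluriharmonic functions.

\emph{Uniqueness of the model.} Suppose that both $\id$ and $\Phi\in\G$ show that $0$ is regular for some solution $u$. Assume that the lowest term of $q$ has degree $k<\beta$. The disc $\Phi(\{|z|\le\rho\}\times0)$ lies in $P_{C\rho^k}$. Consider the mean of $u$ over its boundary minus the value at its centre. This is at least $c\rho^{2k}$ by the first approximation and is $O(\rho^{2\beta})$ by the second, which is impossible. So $\Phi$ commutes with dilations. Then $u_\beta\circ\Phi-u_\beta$ is pluriharmonic, which forces $q=0$, $|a|=1$ and $L$ unitary.

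Thus, if $\Phi_p$ has data $(a_p,L_p,q_p)$, then $q_p$ and the metric $G_p=(a_p,L_p)_*g_\beta$ depend only on $u$ and $p$. Now let $|p-p'|\le r$. Rescale $u\circ(p+\Phi_p)$ from $P_{4r}$ and apply the first two steps at the point corresponding to $p'$. Uniqueness gives
\begin{equation}\label{compat}
|G_p-G_{p'}|_{g_\beta}\le C\epsilon r^\alpha,\qquad|q_p-q_{p'}|\le C\epsilon r^{1+\alpha}\ \text{ on }\{|z|^\beta\le r\}.
\end{equation}

\emph{The edge.} Let $\chi$ be a mollifier on $\C^m$ and put
\[
\xi(z,w)=\int q_p(z)\,|z|^{-2m\beta}\chi\big((w-p)/|z|^\beta\big)\,dp,\qquad\xi(0,w)=0 .
\]
Fix $(z_0,w_0)$, and let $r=|z_0|^\beta$ and $e=\xi-q_{w_0}(z)$. By \eqref{compat} and Cauchy's estimates, $|e|+r|de|_{g_\beta}\le C\epsilon r^{1+\alpha}$ at $(z_0,w_0)$. In particular $\Theta$ is a local diffeomorphism off $D$ and is injective on each fibre $\{z=\text{const}\}$. So it is a homeomorphism onto an open set.

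By \eqref{rate} at $w_0$ and Savin's theorem, $g$ agrees at $\Theta(z_0,w_0)$ with $(w_0+\Phi_{w_0})_*g_\beta$ up to a relative error $C\epsilon r^\alpha$. Also
\[
(w_0+\Phi_{w_0})^{-1}\Theta(z,w)=\big(z/a_{w_0},\,L_{w_0}^{-1}(w-w_0+e)\big).
\]
Hence at $(z_0,w_0)$ we have, for each $p$,
\[
\Theta^*g=G_{w_0}+O(\epsilon r^\alpha)=G_p+O\big(\epsilon(r+|w_0-p|)^\alpha\big).
\]
A linear change of coordinates turns $G_p$ into $g_\beta$.
\end{proof}

After rescaling, Proposition \ref{eps} applies at any regular point. So the regular points form an open subset of $D$, and $g$ has an edge at each of them.

\section{Partial regularity}\label{partial}

In this section $u$ is a solution on $\{|z|<1\}\times B$, where $B\subset\C^m$ is a ball, and $(u_{i\bar j})\le\Lambda I$. Then $u$ is locally $C^{1,\gamma}$ for all $\gamma<1$. Let $H=(u_{a\bar b})$ be the tangential Hessian, and let $H_0\in L^\infty(B)$ be the complex Hessian of $u(0,\cdot)$.

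\begin{theorem}\label{local}
Almost every point of $D$ at which $\det H_0>0$ is regular. If $\beta<2$, the regular points are dense in $D$.
\end{theorem}

\subsection{The tangential Hessian does not oscillate}
For a Hermitian matrix $0\le H\le\Lambda I$, put
\[
\Psi(H)=\Big(\frac{\tr H}{m}\Big)^2\det H-\Big(1+\frac2m\Big)\det H+\frac2m .
\]
With $d=\det H$, the arithmetic-geometric mean inequality gives
\[
\Psi\ge d^{1+2/m}-(1+2/m)d+2/m\ge0 ,
\]
and $\Psi$ vanishes only at $H=I$.

\begin{lemma}\label{osc}
For every real $\zeta\in C_c^\infty(B)$,
\[
\limsup_{\rho\to0}\frac1{\pi\rho^2}\int_{|z|<\rho}\int_B\zeta^2\Psi(H)\le\int_B\zeta^2\Psi(H_0).
\]
\end{lemma}

\begin{proof}
Since $\det H(z,\cdot)\to\det H_0$ weakly as $z\to0$, only the first term of $\Psi$ needs attention. Let $M^{i\bar j}$ be the cofactor matrix of $(u_{i\bar j})$ and let $\cL=M^{i\bar j}\partial_i\partial_{\bar j}$. The matrix $M$ is divergence free, $M^{z\bar z}=\det H$, and $c|z|^{2\beta-2}I\le M\le CI$. So for $F$ with compact support in $w$,
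\begin{equation}\label{push}
\partial_z\partial_{\bar z}\int F\det H\,dw=\int\cL F\,dw\qquad(z\ne0).
\end{equation}

Put $f_0=\tr H/m$. For small $\tau>0$, let $\tau^2f_\tau(z,w)$ be the mean of $u(z,w+y)-u(z,w)$ over the sphere $|y|=\tau$. Then $f_\tau$ is the convolution in $w$ of $f_0$ with a probability density supported in the ball of radius $\tau$. Translates of $u$ in $w$ solve \eqref{MA}, so the arithmetic-geometric mean inequality gives $\cL f_\tau\ge0$ for $\tau>0$, and hence for $\tau=0$. Since $0\le f_\tau\le\Lambda$, Cauchy-Schwarz yields
\[
\cL(\zeta^2f_\tau^2)\ge\zeta^2|\partial f_\tau|_M^2-C
\]
with $C$ independent of $\tau$. By \eqref{push}, the functions
\[
J_\tau(z)=\int\zeta^2f_\tau^2\det H\,dw+C|z|^2
\]
are bounded and subharmonic on the punctured disc. The Riesz mass of $J_0$ near $0$ is finite. As $\zeta$ is arbitrary, $|z|^{2\beta-2}|\nabla f_0|^2$ is locally integrable across $D$.

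Let $\bar J_\tau(\rho)$ be the mean of $J_\tau$ over $\{\rho<|z|<2\rho\}$. It is convex and non-decreasing in $\log\rho$. The integrability just proved, together with $\|f_\tau-f_0\|_{L^2}\le\tau\|\nabla_wf_0\|_{L^2}$, gives
\begin{equation}\label{J1}
|\bar J_\tau(\rho)-\bar J_0(\rho)|\le C\tau\rho^{-\beta}.
\end{equation}
Define $J_\tau(0)$ by the same integral, using $H_0$. Since $u$ is Lipschitz, $|f_\tau(z,w)-f_\tau(0,w)|\le C|z|\tau^{-2}$. The complex Hessian of $\zeta^2f_\tau(0,\cdot)^2$ is $O(\tau^{-4})$. Integrating $\det H(z,\cdot)-\det H_0$ by parts against this function, we get
\begin{equation}\label{J2}
|J_\tau(z)-J_\tau(0)|\le C|z|\tau^{-4}.
\end{equation}

Let $\ell=\lim_{\rho\to0}\bar J_0(\rho)$. Take $\tau=\rho^{2\beta+1}$ and $N=8\beta+5$, and let $\rho\to0$. By \eqref{J1}, both $\bar J_\tau(\rho)$ and $\bar J_\tau(\rho^2)$ tend to $\ell$. Convexity gives
\[
\bar J_\tau(\rho^N)\ge\bar J_\tau(\rho^2)-(N-2)\big(\bar J_\tau(\rho)-\bar J_\tau(\rho^2)\big)\longrightarrow\ell .
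\]
By \eqref{J2}, the left side is $J_\tau(0)+O(\rho)$, which tends to $J_0(0)$. Thus $\ell\le J_0(0)$, as required.
\end{proof}

\subsection{Flat tubes}
Fix a small constant $\epsilon_1\le10^{-6}$ depending only on $n$. For $h$ holomorphic on $\{|z|<\rho\}$, consider the tube
\[
T=T(h,\rho,s)=\{|z|<\rho,\ |w-h(z)|<s\},
\]
assumed to lie in the domain of $u$. Its \emph{centre} is $h(0)\in D$ and its \emph{core} is $T(h,\rho/2,s/10)$. We call $T$ \emph{flat} if
\[
[\,u-|w-h(z)|^2\,]_T<\epsilon_1s^2 .
\]

\begin{lemma}\label{cross}
If the cores of flat tubes $T(h,\rho,s)$ and $T(\tilde h,\rho,\tilde s)$ meet, and $\tilde s\le s$, then $|h(0)-\tilde h(0)|<s$.
\end{lemma}

\begin{proof}
Let $f=\tilde h-h$, and choose $z_0$ with $|z_0|<\rho/2$ and $|f(z_0)|<s/5$. The component $\Omega$ of $\{|f|<s\}$ containing $z_0$ is simply connected, by the maximum principle. Evaluate both flatness conditions on the graph of $\tilde h$. They give a harmonic function $k$ on $\Omega$ with $|f|^2\le k\le|f|^2+4\epsilon_1s^2$. So the harmonic measure of $\partial\Omega\cap\{|z|<\rho\}$ at $z_0$ is at most $k(z_0)/s^2<1/5$.

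Suppose that $0\notin\Omega$. Move $z_0$ to the centre of the disc by an automorphism. The complement of $\Omega$ then meets every circle of radius between $\rho/2$ and $\rho$. Beurling's projection theorem \cite[Theorem 3-6]{Ahl} bounds the same harmonic measure from below by $\frac2\pi\arcsin\frac13>\frac15$. Hence $0\in\Omega$.
\end{proof}

\begin{lemma}\label{step}
Given $0<\theta\le1/100$, there is $\delta=\delta(n,\beta,\Lambda,\theta)>0$ with the following property. Let $T=T(h,\rho,s)$ be flat, with $\rho^\beta\le s$, and let the mean of $\Psi(H)$ over its core be at most $\delta$. Then either its centre is regular, or $(\rho/4)^\beta\le\theta s$ and $T$ contains a flat tube $T(\tilde h,\rho/4,\theta s)$ with the same centre.
\end{lemma}

\begin{proof}
Take a sequence of solutions and tubes with $\delta\to0$. We show that the conclusion holds along a subsequence. Subtract a pluriharmonic function from $s^{-2}u(\rho z,h(\rho z)+sw)$ to obtain functions $U_j$ on $P_1$ with
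\[
|U_j-|w|^2|\le\epsilon_1,\qquad\det(U_{j,i\bar k})=\lambda_j\beta^2|z|^{2\beta-2},\qquad\lambda_j=\rho^{2\beta}/s^2\le1 .
\]
Their tangential Hessians are at most $\Lambda I$ and tend to $I$ in $L^1$ on $\{|z|<1/2,\ |w|<1/10\}$. We may assume that $\lambda_j\to\lambda$ and that $U_j$ tends in $L^1_{loc}$ to a plurisubharmonic function $U$.

For every $z$, the value $U(z,w)$ is the limit of means over small discs about $z$. So for every $|z|<1/2$, the function $U(z,\cdot)-|w|^2$ is pluriharmonic on $\{|w|<1/10\}$ and bounded by $\epsilon_1$. The functions $U_j(z,\cdot)$ and $U(z,\cdot)$ are uniformly Lipschitz on $\{|w|\le1/20\}$. Taking suprema over this ball, we deduce two facts.
\begin{itemize}
\item $\sup_w|U_j-U|\to0$ in $L^1(\{|z|<1/2\})$.
\item For each $z_0$, the mean of $\sup_w|U(z,w)-U(z_0,w)|$ over $\{|z-z_0|<t\}$ tends to $0$ with $t$. Here we use that every point is a Lebesgue point of a bounded subharmonic function.
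\end{itemize}

\emph{Uniform convergence.} Let $K=\{|z|<1/2,\ |w|<1/40\}$, and let $(z_j,w_j)\to(z_0,w_0)\in K$. The mean value inequality gives $\limsup U_j(z_j,w_j)\le U(z_0,w_0)$.

For the reverse inequality, note that $U(z_0,\cdot)-\frac12|w|^2$ is convex on $\{|w|\le1/20\}$, because $\epsilon_1$ is small. Let $l$ be its tangent affine function at $w_0$, and put
\[
\phi_j(z)=\min_{|w|\le1/20}\big(U_j(z,w)-\tfrac12|w|^2-l(w)\big).
\]
The expression being minimized is $\frac12|w-w_0|^2+O(\epsilon_1)$, so the minimum is never attained on $|w|=1/20$. For $k$ harmonic on a disc, the function $\frac12|w|^2+l+2^m|z|^{2\beta}+k(z)$ has Monge-Amp\`ere measure at least that of $U_j$. The comparison principle therefore shows that $\phi_j-2^m|z|^{2\beta}$ is superharmonic.

Apply the mean value inequality on $\{|z-z_j|<t\}$, then let $j\to\infty$ and $t\to0$. By the two facts above,
\[
\liminf\phi_j(z_j)\ge\min_w\big(U(z_0,w)-\tfrac12|w|^2-l(w)\big)=0 .
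\]
So $\liminf U_j(z_j,w_j)\ge\frac12|w_0|^2+l(w_0)=U(z_0,w_0)$. Hence $U$ is continuous on $K$, the convergence is locally uniform there, and $(dd^cU)^n=\lambda(dd^cu_\beta)^n$.

\emph{The limit.} Let $U^\sigma$ be a mollification of $U$, and put $b^\sigma_a=U^\sigma_{z\bar a}$ and $b_a=U_{z\bar a}$. Since $U^\sigma_{a\bar b}=\delta_{ab}$, the vector $b^\sigma$ is antiholomorphic in $w$ and $\Delta'U^\sigma_{z\bar z}=0$. Therefore
\[
\det(U^\sigma_{i\bar k})=U^\sigma_{z\bar z}-|b^\sigma|^2,\qquad\Delta'\det(U^\sigma_{i\bar k})=-\sum_{a,c}|\partial_{\bar c}b_a^\sigma|^2 .
\]
The determinant converges weakly to a function of $z$ alone, so $b$ is independent of $w$. The inequality $|b^\sigma|^2\le U^\sigma_{z\bar z}$ shows that $b\in L^2_{loc}$. Passing to the limit, $U_{z\bar z}=|b|^2+\lambda\beta^2|z|^{2\beta-2}$. This too is independent of $w$, so $\partial_{\bar z}b_a=\partial_{\bar a}U_{z\bar z}=0$. Let $f$ be the holomorphic map with $f'=-b$ and $f(0)=0$. Then on $K$
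\[
U=|w-f(z)|^2+\lambda|z|^{2\beta}+\text{a pluriharmonic function}.
\]
Restricting to $w=0$ shows that the means of $|f|^2$ over circles about $0$ are at most $2\epsilon_1$. So $|f|\le1/100$ on $\{|z|\le1/4\}$, and $T(f,1/4,\theta)\Subset K$.

If $\lambda=0$, this tube is flat for $U_j$ when $j$ is large, and $\lambda_j\to0$. This is the second alternative. If $\lambda>0$, replace $w$ by $w-f(z)$, rescale $z$ by $\lambda_j^{1/2\beta}$, and make a fixed dilation. For large $j$, Proposition \ref{eps} then applies to $U_j$, and the centre is regular.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Suppose that the set $S$ of non-regular points with $\det H_0>0$ has positive measure. The function $u(0,\cdot)$ lies in $W^{2,p}_{loc}$ for all finite $p$, so it has a second order Taylor expansion almost everywhere. Choose a density point of $S$ which has such an expansion and is a Lebesgue point of the Hessian. After a translation and a linear change of coordinates in $\G$, it is the origin and $H_0(0)=I$. Writing $B_r$ for balls about $0$ in $\C^m$, we have
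\begin{equation}\label{leb}
\int_{B_{3r}}\Psi(H_0)=o(r^{2m}),\qquad[u(0,\cdot)-|w|^2]_{B_{2r}}=o(r^2).
\end{equation}

Fix a small $r$. By continuity of $u$, there is $\rho_0>0$ with $\rho_0^\beta\le r$ such that the straight tube $T(p,\rho_0,r)$ is flat for every $p\in B_r$. Put $\rho_k=4^{-k}\rho_0$ and $\theta=\min\{4^{-2\beta},1/100\}$, and take $\delta$ from Lemma \ref{step}.

For $p\in S\cap B_r$ we define nested flat tubes $T_k=T(h_k,\rho_k,s_k)$ with centre $p$ and $\rho_k^\beta\le s_k$, starting from the straight one. Call $k$ \emph{good} for $p$ if the mean of $\Psi(H)$ over the core of $T_k$ is at most $\delta$. Since $p$ is not regular, Lemma \ref{step} then provides $T_{k+1}$ with $s_{k+1}=\theta s_k$. Otherwise call $k$ \emph{bad}, and let $T_{k+1}=T(h_k,\rho_{k+1},s_k)$.

If $\nu$ of the first $N$ indices are good, then $4^{-N\beta}\rho_0^\beta\le s_N\le4^{-2\beta\nu}r$. So for large $N$, independently of $p$, at least $N/3$ of these indices are bad.

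Now fix $k$, and consider the balls $B(p,s_k(p))$ over all $p$ for which $k$ is bad. By Vitali's lemma there is a disjoint subfamily whose fivefold enlargements cover these points. Let $O_k$ be the union of the enlargements. By Lemma \ref{cross}, the cores of the corresponding tubes are disjoint. They lie over $B_{2r}$, and $\Psi(H)$ has mean greater than $\delta$ on each of them. Therefore
\[
|O_k|\le\frac{50^{2m}}{\delta}\cdot\frac4{\pi\rho_k^2}\int_{|z|<\rho_k/2}\int_{B_{2r}}\Psi(H).
\]
Each point of $S\cap B_r$ lies in at least $N/3$ of the sets $O_0,\dots,O_{N-1}$. Let $N\to\infty$, and use Lemma \ref{osc} and \eqref{leb}:
\[
|S\cap B_r|\le3\limsup_k|O_k|\le\frac{3\cdot50^{2m}}{\delta}\int_{B_{3r}}\Psi(H_0)=o(r^{2m}).
\]
This contradicts the choice of the origin as a density point.

Finally, suppose that some ball in $D$ contains no regular point. Then $\det H_0=0$ almost everywhere on it. Take a non-zero cutoff $\zeta\ge0$ supported there. The continuous function $\int\zeta\det H\,dw$ vanishes at $z=0$, and it has bounded Laplacian by \eqref{push}. Its mean over $|z|=\rho$ is therefore $O(\rho^2)$. But $\det H\ge\det(u_{i\bar j})/u_{z\bar z}\ge c|z|^{2\beta-2}$, so $\beta\ge2$. \qed

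\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reference metric}\label{ref}
We first recall a standard construction (compare \cite{vC}). A K\"ahler form in the given class lifts to $\C^n\setminus\{0\}$ and extends over $0$ as a closed positive current. So it has a $\Gamma$-invariant potential $\phi$. Let $\chi$ be a cutoff equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Choose a smooth convex non-decreasing function $f$ of $\log r$ which is constant for $r\le1$, strictly convex for $r>1$, has $f'$ and $f''$ large on $2\le r\le3$, and equals $r^2$ for large $r$. Then $\eta=dd^c(\chi\phi+f)$ extends to a K\"ahler form on $X$ in the same class. It equals $\omega_C=dd^cr^2$ outside a compact set.

Let $s_j$ be a section of $\mathcal O(E_j)$ defining $E_j$, with a Hermitian metric such that $|s_j|=1$ outside a compact set. Then
\[
\omega_C^n=e^F\prod_j|s_j|^{2\beta_j-2}\eta^n,\qquad F\in C_c^\infty(X).
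\]
The density is locally integrable, hence in $L^p_{loc}$ for some $p>1$, as one sees on a log resolution. Put
\[
\psi^\pm=\sum_{\pm(\beta_j-1)>0}|\beta_j-1|\log\frac{|s_j|^2+\epsilon_\pm}{1+\epsilon_\pm}.
\]
We let $\epsilon_-\to0$, and choose $\epsilon_+\le\epsilon_-$ so small that $e^{\psi^+-\psi^-}$ stays bounded in $L^p_{loc}$. Uniformly in these parameters, $\psi^\pm\le C$ and $dd^c\psi^\pm\ge-C\eta$.

The right side of the next equation is smooth, positive, and equal to $\eta^n$ outside a compact set. So the ALE Calabi theorem (\cite[Section 8.5]{Joyce}, \cite[Theorem 2.1]{CH}) gives a smooth function $\varphi$, decaying at infinity with all its derivatives, such that
\[
\omega_\epsilon=\eta+dd^c\varphi>0,\qquad\omega_\epsilon^n=e^{F+\psi^+-\psi^-}\eta^n .
\]

\subsection{A priori estimates}\label{apriori}
Choose $R$ so that $\eta=\omega_C$, $F=0$ and $|s_j|=1$ on $\{r\ge R\}$.

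\emph{Upper bound for $\varphi$.} We have $\Delta_\eta\varphi\ge-n$ everywhere and $\Delta_\eta\varphi\ge0$ on $\{r\ge R\}$. Let $G=O(r^{2-2n})$ solve $\Delta_\eta G=-n\zeta$, where $\zeta\ge0$ is a cutoff equal to $1$ on $\{r\le R\}$. The maximum principle gives $\varphi\le G$.

\emph{Lower bound for $\varphi$.} The restriction of $\eta$ to $\{r\le R+1\}$ extends to a K\"ahler form of arbitrarily large volume on a compact manifold. To see this, embed $\C^n/\Gamma$ in $\C^N$ and compactify $X$ by resolving the projective closure at infinity. On a distant shell, pass from $r^2$ to $A\log(1+|x|^2)-A'$ by a regularized maximum. Then add small multiples of curvature forms of the new exceptional divisors.

Extend the density so that it has the correct total mass and bounded $L^p$ norm. Yau's theorem and Ko\l odziej's estimate \cite{Kol} give $v$ with $(\eta+dd^cv)^n=\omega_\epsilon^n$ on $\{r\le R+1\}$ and $|v|\le M$, where $M$ is uniform. Put $\mu(t)=\min_{r=t}\varphi$. Comparison with $v$ gives
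\begin{equation}\label{inner}
\varphi\ge\mu(R+1)-2M\quad\text{on }\{r\le R+1\}.
\end{equation}
Calabi's radial potentials
\[
b_a(r)=-\int_{r^2}^\infty\big((1+a^nt^{-n})^{1/n}-1\big)\,dt=O(r^{2-2n})
\]
satisfy $(\omega_C+dd^cb_a)^n=\omega_C^n$. Fix $a$ so large that $b_a(R+1)-b_a(R)>2M$. Comparison on $\{r\ge R\}$ gives $\varphi-b_a\ge\min\{0,\mu(R)-b_a(R)\}$. If this minimum were negative, we would have $\mu(R+1)>\mu(R)+2M$, contrary to \eqref{inner}. So $\varphi\ge b_a$ on $\{r\ge R\}$. Altogether,
\begin{equation}\label{C0}
|\varphi|\le C(1+r)^{2-2n}.
\end{equation}

\emph{Second order bounds.} Let $\Delta$ and $\tr$ refer to $\omega_\epsilon$. The Aubin-Yau and Chern-Lu inequalities read
\[
\Delta\log\tr_\eta\omega_\epsilon\ge\frac{\Delta_\eta(F+\psi^+-\psi^-)}{\tr_\eta\omega_\epsilon}-C\tr\eta,\qquad
\Delta\log\tr\eta\ge\frac{\langle\Ric(\omega_\epsilon),\eta\rangle}{\tr\eta}-C\tr\eta .
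\]
The forms $\sigma^\pm=C\eta+dd^c\psi^\pm$ are positive. So $\tr_\eta\sigma^-\le\tr_\eta\omega_\epsilon\cdot\tr\sigma^-$ and $\langle\sigma^+,\eta\rangle\le\tr\sigma^+\cdot\tr\eta$. As in \cite{Paun}, it follows that for a large uniform $A$ both functions
\[
Q=\log\tr_\eta\omega_\epsilon+\psi^--A\varphi\qquad\text{and}\qquad Q=\log\tr\eta+\psi^+-A\varphi
\]
satisfy $\Delta Q\ge\tr\eta-An$. Both tend to $\log n$ at infinity. At a maximum point $\tr\eta\le An$, and hence $\tr_\eta\omega_\epsilon\le Ce^{\psi^+-\psi^-}$. So both are uniformly bounded above, that is,
\begin{equation}\label{C2}
C^{-1}e^{\psi^+}\eta\le\omega_\epsilon\le Ce^{-\psi^-}\eta .
\end{equation}

By the Evans-Krylov and Schauder estimates, a subsequence of the $\varphi$ converges smoothly on compact subsets of $X\setminus E$. The limit is bounded and extends to an $\eta$-plurisubharmonic function on $X$. It defines a current $\omega$ with $\omega^n=\omega_C^n$. The same estimates on balls of radius $r/2$, together with \eqref{C0}, give \eqref{decay}.

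\subsection{Uniqueness}\label{unique}
Let $\omega'$ be another current as in the theorem. The function $\log(\omega'^n/\omega_C^n)$ is pluriharmonic on $\C^n\setminus\{0\}$ and tends to $0$ at infinity, so it vanishes. Quotient singularities are rational, so $H^1(X,\mathcal O_X)=0$. Hence $\omega'=\omega+dd^cv$ with $v$ locally bounded.

Cut $v$ off near $E$ to get a smooth function $\tilde v$ on $\C^n$, and let $v_1$ be the Newtonian potential of its Laplacian. By \eqref{decay}, $v_1$ and $dd^cv_1$ tend to $0$ at infinity. The coefficients of $dd^c(\tilde v-v_1)$ are harmonic and tend to $0$, so they vanish. After subtracting the invariant pluriharmonic function $\tilde v-v_1$, we may assume that $v\to0$ at infinity.

On $X\setminus E$ we have $dd^cv\wedge\sum_k\omega^k\wedge\omega'^{\,n-1-k}=0$. For $t>0$, the functions $\pm v+t\log r$ are subsolutions of this elliptic equation, and they tend to $-\infty$ along $E$. Apply the maximum principle on $\{r\le R'\}$, then let $t\to0$ and $R'\to\infty$. This gives $v=0$.

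\subsection{Behaviour along the divisor}
\emph{Part (a).} Near the given point, write $E=\{z_1\cdots z_d=0\}$. By uniqueness we are free to choose the Hermitian metrics so that $|s_j|=|z_j|$ there. The function $\psi^+$ is uniformly bounded in $C^2$ near the point. So \eqref{C2} gives $\omega_\epsilon\ge c\eta$, and for each $j\le d$
\[
\Ric(\omega_\epsilon)\ge(1-\beta_j)\,i\partial\bar\partial\log(|z_j|^2+\epsilon_-)-C\eta .
\]
The first term on the right is a multiple of $i\,dz_j\wedge d\bar z_j$. Bochner's formula for $dz_j$ therefore shows that
\[
W=(|z_j|^2+\epsilon_-)^{\beta_j-1}|dz_j|^2_{\omega_\epsilon}
\]
satisfies $\Delta\log W\ge-C$. Also $\Delta(|z_j|^2+\epsilon_-)^{\beta_j}\ge\beta_j^2W$, and $\Delta\log\zeta^2\ge-C/\zeta^2$ for a cutoff $\zeta$. At a maximum of $\log(\zeta^2W)+(|z_j|^2+\epsilon_-)^{\beta_j}$ we get $\zeta^2W\le C$. In the limit, $g_{(\beta)}\le Cg$ near the point. The two volume forms are comparable, so the metrics are uniformly equivalent.

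\emph{Part (b).} Take a point of $E_j$ at which $E$ is smooth. Near it, $\omega^n=|f|^2|z|^{2\beta_j-2}dV$ with $f$ holomorphic and nowhere zero. Replacing $w_1$ by a multiple of $\int f\,dw_1$ brings the equation into the form \eqref{MA}. By \eqref{C2}, a local potential has bounded complex Hessian, so Theorem \ref{local} applies.

Let $E_j^\circ$ be the union of the regular sets over all such charts. In each chart the measure $(\omega|_{E_j})^{n-1}$ is a multiple of $\det H_0\,dw$, so it is carried by $E_j^\circ$. Pull $\omega$ back to a resolution of $E_j$. Its potentials are bounded, so its top power has total mass $[\omega]^{n-1}\cdot E_j$ and does not charge proper analytic subsets. This proves the volume formula. Density for $\beta_j<2$ is part of Theorem \ref{local}. \qed

\section{Examples}\label{examples}

\subsection{Proof of Theorem \ref{counter}}
The idea is that being conical imposes an overdetermined condition along $E_1$, which fails to first order as the angle between the lines varies.

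\emph{Setting.} Choose linear coordinates with $\ell_1=\{x=0\}$ and $\ell_2=\{y=0\}$. Then $X$ is a fixed toric surface, and the flat metric has potential
\[
r^2=(1-t^2)^{-1/2}\big(|x|^2+|y|^2+2t\re x\bar y\big),
\]
where $|t|$ is the cosine of the angle. Write the solution on $X\setminus E$ as $\omega_t=dd^c\phi_t$, with $\phi_t-r^2\to0$ at infinity. We choose $\phi$ in Section \ref{ref} to be torus invariant. The reference forms then vary smoothly with $t$, and the estimates of Section \ref{apriori} are uniform for small $t$. All $\beta_j\ge1$, so the forms $\omega_t$ are uniformly bounded on compact sets. By uniqueness, $\phi_t-\phi_0\to0$ in $C^1_{loc}(X)$, and smoothly off $E$. Also $\phi_t$ is invariant under complex conjugation and unit scalars, and $\phi_0$ is invariant under the whole compact torus.

Along $E_1=\{z=0\}$ we use the coordinates $z=x/y$ and $w=y^3/x\ne0$, in which $dx\wedge dy=\frac z2\,dz\wedge dw$. Local potentials are $u_t=\phi_t-c\log|z|^2$, with $c$ independent of $t$. Up to a constant factor they solve \eqref{MA} with $\beta=2$. They are invariant under $z\mapsto\bar z$ and under rotations of $w$. So
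\[
a_t=\partial_zu_t(0,w),\qquad\mu_t=w\,\partial_wu_t(0,w)
\]
are real functions of $|w|$.

By Theorem \ref{local}, $u_0$ has a regular point $p$. After a fixed change of coordinates, Proposition \ref{eps} applies at $p$ to all $u_t$ with $t$ small. Fix a small disc $A\subset E_1$ about $p$ on which its conclusions hold. On $A$ we have $H_0>0$, so $\mu_t$ is strictly increasing in $|w|$. We assume that $g_t$ is conical at every point of $A$ for a sequence of non-zero $t\to0$, and derive a contradiction.

\emph{The overdetermined condition.} Near each point of $A$ there is a holomorphic vector field $V=\partial_z+wb\,\partial_w$ with $|V|_{g_t}=O(|z|)$. Cauchy-Schwarz gives $\bar\partial(Vu_t)=O(|z|)$. So $a_t+b\mu_t$ is holomorphic on $E_1$, and
\[
\bar w\partial_{\bar w}a_t=-b\,\bar w\partial_{\bar w}\mu_t=-b\,|w|^2H_0 .
\]
The holomorphic function $b|_{E_1}$ thus depends only on $|w|$, so it is constant. The same then holds for $a_t+b\mu_t$. Hence
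\begin{equation}\label{affine}
a_t\text{ is an affine function of }\mu_t\text{ on }A .
\end{equation}

\emph{Linearization.} Let $\partial_\theta$ generate the rotations of $z$ with $w$ fixed. It belongs to the torus, so it preserves the volume form and is a smooth vector field on $X$. Hence $h_t=t^{-1}\partial_\theta\phi_t$ is $g_t$-harmonic on $X\setminus E$ and bounded near $E$. At infinity it differs by $o(1)$ from $p_t=-2(1-t^2)^{-1/2}\im x\bar y$.

Let $\chi$ be supported in $\{r\ge R\}$ and equal to $1$ near infinity. By \eqref{decay}, $\Delta_{g_t}(\chi p_t)=O(r^{-4})$ uniformly in $t$. For large $R$, the function $\min\{r^{-1},R^{-1}\}$ is superharmonic, with Laplacian at most $-c'r^{-3}$ on $\{r>R\}$. The maximum principle, applied as in Section \ref{unique}, gives
\[
|h_t-\chi p_t|\le C\min\{r^{-1},R^{-1}\}.
\]
So $h_t$ converges off $E$ to the unique $g_0$-harmonic function $h$ which is bounded near $E$ and satisfies $h-p_0\to0$. Uniqueness gives $\partial_\theta^2h=-h$. Since $h$ is odd under $z\mapsto\bar z$, we can write $h=-2\kappa\im z$ with $\kappa$ torus invariant.

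Both $h_t$ and $\im z$ are $g_t$-harmonic and vanish on $\{\im z=0\}$. Use the map $\Theta$ of Proposition \ref{eps} and then polar coordinates. Near $A$, the set $\{\im z>0\}$ becomes a half space and the Laplacian becomes uniformly elliptic in divergence form, uniformly in $t$. By the boundary Harnack principle \cite{CFMS,DS}, the quotients $-h_t/(2\im z)$ are uniformly H\"older continuous up to the boundary. On $E_1$ they equal $a_t/t$. So $\kappa$ is continuous up to $A$, and $a_t/t\to\kappa|_A$ uniformly. By \eqref{affine}, $\kappa|_A$ is an affine function of $\mu_0$.

\emph{Unique continuation.} Put $\nu=y\partial_y\phi_0$. The field $x\partial_y$ preserves $dx\wedge dy$, so $x\partial_y\phi_0=z\nu$ is $g_0$-harmonic. On $E_1$ we have $\nu=3\mu_0-c$. Hence there are real constants $c_0,c_1$ such that $k=\kappa-c_0-c_1\nu$ vanishes on $A$, and $zk$ is harmonic.

The polynomial $q_p$ of $u_0$ is unique and $u_0$ is invariant under rotations of $z$, so $q_p=0$. In the coordinates $(z^2,w)$, the function $u_0$ thus has constant Monge-Amp\`ere density and is close to a quadratic polynomial at small scales. By Savin's theorem it is smooth near $p$, hence real analytic. So $u_0=F(\sigma,Y)$, where $\sigma=|z|^4$, $Y=\log|w|^2$, and $F$ is analytic with $F_\sigma>0$ and $F_{YY}>0$. The equation for $k$ is
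\[
F_{YY}\big(\sigma k_{\sigma\sigma}+\tfrac32k_\sigma\big)-F_{\sigma Y}\big(2\sigma k_{\sigma Y}+\tfrac12k_Y\big)+(F_\sigma+\sigma F_{\sigma\sigma})k_{YY}=0 .
\]
Set $\sigma=|v|^2$ with $v\in\R^3$. The first bracket becomes $\frac14\Delta_vk$, and $2\sigma\partial_\sigma=v\cdot\nabla_v$. So the equation is elliptic with analytic coefficients near $v=0$. The line $v=0$ is removable for the bounded solution $k$, and therefore $k=\sum_{j\ge1}k_j(Y)\sigma^j$.

If $k_j$ were the first non-zero coefficient, the terms of order $\sigma^{j-1}$ would give $j(j+\frac12)F_{YY}k_j=0$. So $k$ vanishes near $p$. By analyticity,
\[
h=-2(c_0+c_1\nu)\im z\quad\text{on }\{xy\ne0\}.
\]
Now $h$ is bounded near $E_2$, where $z$ has a pole. So $c_0+c_1\nu=0$ on $E_2$. But $\nu$ is a moment map for a circle that rotates $E_2$, and $E_2$ has positive area, so $\nu$ is not constant there. Thus $c_0=c_1=0$ and $h=0$. This contradicts the behaviour of $h$ at infinity. \qed

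When $t=0$, the proof shows that near $p$ the metric is the pull-back of a smooth one by $(z^2,w)$, and so it is conical there.

\subsection{Sharpness of the local theorem}
Take $n=\beta=2$. The function $2|z|^2(1+|w|^2)$ is a solution with $H_0=0$ and no regular points. So the density statement in Theorem \ref{local} fails at $\beta=2$.

Next consider Whitney's cusp map $W(x,y)=(x^3+xy,y)$. In the coordinates $z=3x^2+y$ and $w=x$, the function $2|W|^2$ is a solution. Its volume density at the origin is the local degree of $W$, which is $3$. An edge of angle $4\pi$ has density $2$. So non-regular points can also occur when $H_0$ vanishes only at a point.

\section{Compact manifolds and open problems}\label{general}

Theorem \ref{local} is local, so it also describes Yau's degenerate solutions \cite{Yau}.

\begin{theorem}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$. Suppose that $c_1(K_X)=\sum_j(\beta_j-1)c_1(E_j)$ for distinct prime divisors $E_j$ and real numbers $\beta_j$ such that $\prod_j|s_j|^{2\beta_j-2}$ is integrable. Then every K\"ahler class contains a current with bounded potentials which is a Ricci-flat K\"ahler metric off $E=\bigcup_jE_j$ and satisfies (a) and (b) of Theorem \ref{main}.
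\end{theorem}

\begin{proof}
Choose $F$ so that $e^F\prod|s_j|^{2\beta_j-2}\eta^n$ has the correct total mass and is Ricci-flat off $E$. Locally it is $|f|^2$ times the product of powers of defining functions, with $f$ holomorphic and nowhere zero. Solve the regularized equations, with normalizing constants, by Yau's theorem. Ko\l odziej's estimate replaces \eqref{C0}, and his uniqueness theorem replaces Section \ref{unique}. The rest of Section \ref{proof} is unchanged.
\end{proof}

This applies, for example, to every K\"ahler class on any iterated blow-up of a Calabi-Yau manifold along smooth centres.

Three questions are not settled here. I do not know whether $E_j^\circ$ is dense when $\beta_j\ge2$; by the first local example above, a proof would have to use more than the local equation. I do not know whether, on a resolution of $\C^n/\Gamma$, the metric can fail to have an edge at a smooth point of $E$. Finally, Theorem \ref{main} does not identify the tangent cone at points where a divisor with $\beta_j>1$ meets another component.

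\end{document}
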